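# Sharp Mixing Rates for Compact Group Extensions of Slowly Mixing Dynamical Systems with Finite and Infinite Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study extensions of (possibly non-Markov) nonuniformly expanding maps by a compact connected Lie group, when the return time has tails of order $n^{-\beta}$, $\beta>0$. For tori, Melbourne and Terhesiu bounded the contribution of the nontrivial Fourier modes to the correlation function by $O(n^{-\beta+\epsilon})$. We show, for all such groups, that this contribution is summable for every $\beta>0$. For intermittent maps it is $O(n^{-(\beta+1)})$ up to logarithms, and an asymptotic formula in the Markov case shows that the exponent $\beta+1$ is optimal. For semisimple groups, the only nondegeneracy assumption is ergodicity. In infinite measure we also obtain a necessary and sufficient condition for mixing.

## 1 Introduction

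Dolgopyat [D] showed that compact group extensions of uniformly hyperbolic maps mix superpolynomially under a Diophantine condition, and that for semisimple groups this condition follows from ergodicity. Versions for flows are due to Pollicott and Zhang [PZ] and to Cekić and Lefeuvre [CL].

Less is known when the base map mixes slowly. Bruin, Holland and Melbourne [BHM] treated observables belonging to one fixed representation, for $\beta>2$. Melbourne and Terhesiu [MT18] treated general smooth observables and all $\beta>0$ when the group is a torus, and proposed general compact groups as a further problem. Here we solve that problem and improve the rates, which are new for tori as well. Invertible base maps are not considered.

### 1.1 Existing results

Let $f:X\to X$ be a conservative ergodic map of a bounded metric space $(X,d)$, preserving a $\sigma$-finite Borel measure $\mu$. Fix $Y\subset X$ with $0<\mu(Y)<\infty$. Let $\tau$ and $F=f^\tau$ be the first return time and map, and put $\tau_m=\sum_{j<m}\tau\circ F^j$. Our first assumption is

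**(i)** $\mu(\tau>n)=O(\sigma(n))$, where $\sigma(n)=\ell(n)n^{-\beta}$, $\beta>0$ and $\ell$ is slowly varying.

Under spectral hypotheses on $F$, operator renewal theory [S, G04, MT12] describes correlations for $v_0$ in a Banach space $\mathcal B(Y)\ni 1_Y$ and $w_0\in L^\infty(Y)$. Write $\bar v_0,\bar w_0$ for their integrals.

Suppose first that $\mu$ is infinite and $\mu(\tau>n)=\sigma(n)$, $\beta\le1$. Put $c_n=\pi\ell(n)n^{1-\beta}/\sin\beta\pi$ if $\beta<1$, and $c_n=\sum_{j\le n}\ell(j)/j$ if $\beta=1$. For $\beta>\frac12$,
$$c_n\int v_0\,w_0\circ f^n\,d\mu\to\bar v_0\bar w_0. \tag{1.1}$$
Gouëzel [G11] extended this to $\beta\le\frac12$ when $\mu(\tau=n)=O(\sigma(n)/n)$. If $\beta<\frac12$, or if $\beta<1$ and $\bar v_0\bar w_0=0$, then
$$\int v_0\,w_0\circ f^n\,d\mu=O(\sigma(n)\|v_0\||w_0|_\infty). \tag{1.2}$$

When $\mu$ is a probability measure and $\sigma(n)=n^{-\beta}$ with $\beta>1$,
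$$\int v_0\,w_0\circ f^n\,d\mu=\Big(1+\sum_{j>n}\mu(\tau>j)\Big)\bar v_0\bar w_0+O(E(n)\|v_0\||w_0|_\infty). \tag{1.3}$$
Here $E(n)$ is $n^{-\beta}$, $n^{-2}\log n$ or $n^{2-2\beta}$ according as $\beta>2$, $\beta=2$ or $\beta<2$. One can take $E(n)=n^{-\beta}$ if $\bar v_0\bar w_0=0$.

Theorems 1.3 and 1.5 of [MT18] transfer these statements to toral extensions without approximate eigenfunctions, at the cost of an error $O(n^{-\beta+\epsilon})$.

### 1.2 Compact group extensions

**Set up.** We use the inducing scheme of [MT18].

**(ii)** There are $Z\subset Y$, a probability measure $\mu_Z$ equivalent to $\mu|_Z$, a countable partition $\alpha$ of $Z$, and $\varphi:Z\to\mathbb Z^+$ constant on its elements, such that $G=f^\varphi$ preserves $\mu_Z$ and maps each $a\in\alpha$ bijectively onto $Z$ (mod 0). Put $J=d\mu_Z/d(\mu_Z\circ G)$. There are $\lambda>1$, $\eta\in(0,1]$ and $C$ such that for $z,z'\in a$ and $0\le l<\varphi(a)$,
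$$d(Gz,Gz')\ge\lambda d(z,z'),\qquad d(f^lz,f^lz')\le Cd(Gz,Gz'),$$
$$|\log J(z)-\log J(z')|\le Cd(Gz,Gz')^\eta .$$

**(iii)** $\varphi=\tau_\rho$, where $\rho:Z\to\mathbb Z^+$ has exponential tails. The functions $\rho$ and $\tau\circ F^j$, $j<\rho(a)$, are constant on each $a\in\alpha$.

Let $K$ be a compact connected Lie group, with a bi-invariant Riemannian distance $d$ and Haar probability measure $dg$. A $C^\eta$ cocycle $h:X\to K$ defines the extension
$$f_h(x,g)=(fx,h(x)g),$$
which preserves $\nu=\mu\times dg$. Put $h_n=(h\circ f^{n-1})\cdots(h\circ f)\,h$, and let $H=h_\varphi:Z\to K$ be the induced cocycle.

The commutator subgroup $K'$ is compact, connected and semisimple, and $K/K'$ is a torus $\mathbb T^d$. We call the resulting $\mathbb T^d$-extension the *toral factor*.

**(iv)** The toral factor has no approximate eigenfunctions (Definition 4.1). If $K$ is nonabelian, then in addition $f_h$ is ergodic.

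For tori this is the hypothesis of [MT18], where it is shown to be typical. For semisimple $K$ it says only that $f_h$ is ergodic.

Some of our statements use one of the following further conditions.

**(R)** $\int_{\{\varphi>n\}}\rho\,d\mu_Z=O(\sigma(n))$.

**(L)** There is $r>0$ such that $\mu(\tau_m=n)=O(m^r\sigma(n)/n)$, uniformly in $m,n\ge1$.

**(M)** $Z=Y$, $\varphi=\tau$ and $\mu(\tau=n)=O(\sigma(n)/n)$. Moreover $d(H(z),H(z'))\le Cd(Gz,Gz')^\eta$ for $z,z'\in a$, with $C$ independent of $a\in\alpha$.

Condition (R) is a form of hypothesis (H1) of Bruin and Terhesiu [BT]. It is automatic when $\rho$ is bounded, in particular when $G=F$. Condition (L) holds when $G=F$ and $\mu(\tau=n)=O(\sigma(n)/n)$, and also for the non-Markov examples below (Appendix B).

**Mixing results.** Observables are complex valued, and those defined on $Y\times K$ are extended by zero. Let $C^{\eta,p}(Y\times K)$ be the space of bounded $C^\eta$ maps from $Y$ to $C^p(K)$. Put $v_0(x)=\int v(x,g)\,dg$, $\bar v=\int v\,d\nu$, and
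$$S_{v,w}(n)=\int v\,w\circ f_h^n\,d\nu-\int v_0\,w_0\circ f^n\,d\mu=\int(v-v_0)\,w\circ f_h^n\,d\nu .$$

**Theorem 1.1.** *Assume (i)–(iv). There exist $p\in\mathbb N$ and $b,C>0$ such that the following hold for all $n\ge2$ and all $v,w$ on $Y\times K$ with $\|v-v_0\|_{C^{\eta,p}}\le1$ and $|w|_\infty\le1$.*

*(a) $\sum_{j\ge n}|S_{v,w}(j)|\le C\sigma(n)(\log n)^b$.*

*(b) Under (R), $|S_{v,w}(n)|\le C\sigma(n)$. Here $w$ may be supported on all of $X\times K$.*

*(c) Under (L), $|S_{v,w}(n)|\le Cn^{-1}\sigma(n)(\log n)^b$.*

*(d) Under (M), $|S_{v,w}(n)|\le Cn^{-1}\sigma(n)$.*

For tori, part (a) assumes nothing beyond [MT18], and it bounds the whole tail of the series by less than the previous bound for a single term.

**Corollary 1.2.** *Assume (i)–(iv) and either (R) or (L). If (1.2) or (1.3) holds for $f$, then it holds for $f_h$ with the same error term, where $\|v_0\||w_0|_\infty$ is replaced by $(\|v_0\|+\|v-v_0\|_{C^{\eta,p}})|w|_\infty$. Without (R) or (L), the additional error is $O(\sigma(n)(\log n)^b)$.*

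Mixing in infinite measure requires neither a Diophantine condition nor smoothness. The relevant condition is

**(W)** Every $\Psi\in L^\infty(X\times K)$ with $\Psi\circ f_h=e^{i\omega}\Psi$ for some $\omega\in\mathbb R$ is a function of $x$ alone.

**Theorem 1.3.** *Assume (i)–(iii), that $\mu$ is infinite, and that (1.1) holds for $f$. Suppose that $\beta>\frac12$ or that (L) holds. Then (W) is necessary and sufficient for*
$$c_n\int v\,w\circ f_h^n\,d\nu\to\bar v\bar w$$
*to hold for all $w\in L^\infty(Y\times K)$ and all $v$ such that $v_0\in\mathcal B(Y)$ and $v-v_0$ is bounded and uniformly continuous on $Y\times K$.*

**Remark 1.4.** Part (b) of Theorem 1.1 is false if (R) is simply dropped. Let $f$ be the tower map over a Bernoulli shift with $\mu_Z(a_j)\propto2^{-\beta j}$ and $\varphi(a_j)=2^j+j$, $j\ge1$. Let $Y$ consist of the lowest $j$ and highest $j$ levels of the $j$th column, for all $j$. Then (i)–(iii) hold with $\sigma(n)=n^{-\beta}$ and $\rho(a_j)=2j$.

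Take $K=S^1\subset\mathbb C$, any cocycle, $v(x,g)=1_Y(x)g$ and $n=2^j$. The $f^n$-preimage of the highest $j$ levels of the $j$th column consists of its lowest $j$ levels. Choose $w$ supported on the former, with $v\,w\circ f_h^n=1$ on the latter. Then $S_{v,w}(n)\asymp n^{-\beta}\log n$.

**Strategy of the proofs.** In [BHM, MT18], twisted renewal operators are estimated as Fourier coefficients of a function of class $C^{\beta-\epsilon}$, which cannot give more than $n^{-\beta+\epsilon}$. We show instead that a resolvent bound allows one to discard, with negligible error, all orbits that return to $Z$ more than $O(\log n)$ times by time $n$ (Lemma 6.1). The remaining orbits are estimated by their measure alone.

The resolvent bound is obtained along the lines of [D], from holonomies on a finite subsystem, with the toral and semisimple parts of $K$ treated separately.

### 1.3 Examples

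**Example 1.5.** For $\gamma>0$ and $c\in(0,2]$, define $f:[0,1]\to[0,1]$ by $f(x)=x(1+c^\gamma x^\gamma)$ on $[0,\frac12)$ and $f(x)=2x-1$ on $Y=[\frac12,1]$. These maps are in general not Markov [Z]. Conditions (i)–(iii) hold with $\sigma(n)=n^{-\beta}$ and $\beta=1/\gamma$; see [MT18, Section 1.3]. By Appendix B, so does (L). Hence
$$S_{v,w}(n)=O\big(n^{-(\beta+1)}(\log n)^b\big)$$
for all $\gamma$, all $c$, and every Hölder cocycle satisfying (iv).

For $c=2$, the map of [LSV], we can identify the leading term. Let $\phi$ be the inverse of the left branch, $x_j=\phi^j(1)$, and $g_n=h(x_1)\cdots h(x_{n-1})$.

**Theorem 1.6.** *Let $c=2$, let $K$ be nontrivial, and let $h$ be a $C^\eta$ cocycle satisfying (iv), with $\eta>1/(\beta+1)$. There is $p$ such that for all $v\in C^{\eta,p}(Y\times K)$ and $w\in L^\infty(Y\times K)$,*
$$S_{v,w}(n)=n^{-(\beta+1)}\big(\Phi_{v,w}(g_n)+o(1)\big),$$
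*where $\Phi_{v,w}:K\to\mathbb C$ is continuous. For every such cocycle there exist $v,w$ with $\limsup_n n^{\beta+1}|S_{v,w}(n)|>0$.*

Section 2 reduces the main results to two statements about individual representations, Theorems 2.1 and 2.2. The first is proved in Sections 3–5 and the second in Sections 6 and 7. Section 8 contains the proof of Theorem 1.6.

**Notation.** $A\ll B$ means $A\le CB$. Unless a representation has been fixed, $C$ does not depend on it. The exponent $\xi$ may change from line to line. Replacing $\sigma$ by an asymptotically equivalent function, we take it to be positive, bounded and nonincreasing on $(0,\infty)$. Potter's bounds then give
$$\sigma(n/m)\ll m^{\beta+1}\sigma(n),\qquad m,n\ge1. \tag{1.4}$$

## 2 Reduction to the nontrivial representations

Decompose the left regular representation into its isotypic components, $L^2(K)=\bigoplus_\kappa V_\kappa$. Write $(\kappa(g)u)(g')=u(g^{-1}g')$ for $u\in V_\kappa$, and $|u|$ for the $L^2(K)$ norm. The index $\kappa=0$ corresponds to the constants.

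Each $V_\kappa$ is finite dimensional, and the positive Laplacian acts on it as a scalar, which we write as $|\kappa|^2-1$. We use the standard facts
$$\|\kappa(g)-\kappa(g')\|\le|\kappa|\,d(g,g'),\qquad \sum_\kappa|\kappa|^{-s}<\infty\quad(s>\dim K).$$
Let $v_\kappa:Y\to V_\kappa$ be the components of $v$. For even $p$ and $\kappa\ne0$,
$$\|v_\kappa\|_{C^\eta}\ll|\kappa|^{-p}\|v-v_0\|_{C^{\eta,p}}. \tag{2.1}$$

Fix $\epsilon=\frac13\min\{1,\beta\}$, $\theta_0=\lambda^{-\eta}$ and $\theta=\theta_0^\epsilon$. Let $s(z,z')$ be the number of initial symbols shared by the $\alpha$-itineraries of $z$ and $z'$ under $G$. Let $F_\theta$ be the space of functions $Z\to V_\kappa$ that are Lipschitz for $d_\theta=\theta^s$, with norm $\|u\|_\theta=|u|_\infty+|u|_\theta$.

Let $R$ be the transfer operator of $(G,\mu_Z)$, and define
$$R_\kappa(\omega)u=R(e^{i\omega\varphi}\kappa(H)u),\qquad \Lambda_\kappa=|\kappa|+\sup_{\omega\in\mathbb R}\|(I-R_\kappa(\omega))^{-1}\|_\theta .$$
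We put $\Lambda_\kappa=\infty$ if one of the inverses does not exist. Conditions (i)–(iii) are assumed from now on.

**Theorem 2.1.** *Under (iv), there is $\xi>0$ such that $\Lambda_\kappa\ll|\kappa|^\xi$ for all $\kappa\neq0$. Under (W), $\Lambda_\kappa<\infty$ for all $\kappa\ne0$.*

**Theorem 2.2.** *There exist $\xi,b,C>0$ such that for every $\kappa\ne0$ with $\Lambda_\kappa<\infty$, statements (a)–(d) of Theorem 1.1 hold for all $v:Y\to V_\kappa$ with $\|v\|_{C^\eta}\le1$, with $C\Lambda_\kappa^\xi$ in place of $C$.*

**Proof of Theorem 1.1 and Corollary 1.2.** We have $S_{v,w}=\sum_{\kappa\ne0}S_{v_\kappa,w}$. By (2.1) and Theorems 2.1 and 2.2, the term indexed by $\kappa$ satisfies the required bound with a factor $|\kappa|^{\xi-p}$. These factors are summable for even $p>\xi+\dim K$. The corollary follows by adding $S_{v,w}(n)$ to (1.2) or (1.3). ∎

**Proof of Theorem 1.3.** Assume (W), and let $\delta>0$. Approximate $v-v_0$ uniformly by a Lipschitz function, convolve in $g$ with an approximate identity lying in a finite sum of spaces $V_\kappa$, and subtract the fibre average. This gives a finite sum $v'$ of $C^\eta$ modes with $\kappa\ne0$, such that $|v-v_0-v'|_\infty\le\delta$.

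By Theorem 2.1 and Theorem 2.2(a) or (c), $c_nS_{v',w}(n)\to0$. By (1.1),
$$c_n|S_{v,w}(n)-S_{v',w}(n)|\le\delta|w|_\infty c_n\mu(Y\cap f^{-n}Y)\ll\delta|w|_\infty .$$
Hence $c_nS_{v,w}(n)\to0$, which proves sufficiency.

Conversely, assume the mixing property and let $\Psi\circ f_h=e^{i\omega}\Psi$ with $\Psi$ bounded. Take $v$ bounded and uniformly continuous on $Y\times K$ with $v_0=0$, and put $u=(v\Psi)_0$. Let $L_f$ be the transfer operator of $f$. Then
$$\int_YL_f^nu\,d\mu=e^{-in\omega}\int v\,(1_Y\Psi)\circ f_h^n\,d\nu=o(1/c_n).$$
Put $C_n=\sum_{j=1}^n1/c_j$, which diverges by conservativity and (1.1). Then $C_n^{-1}\int_Y\sum_{j\le n}L_f^ju\,d\mu\to0$.

By Hurewicz's theorem [A], $\sum_{j\le n}L_f^ju\big/\sum_{j\le n}L_f^j1_Y\to\bar u/\mu(Y)$ almost everywhere, and this ratio is bounded by $|u|_\infty$. By (1.1), the functions $C_n^{-1}\sum_{j\le n}L_f^j1_Y$ converge weakly in $L^1(Y)$ to $\mu(Y)$, so they are uniformly integrable. Therefore $C_n^{-1}\int_Y\sum_{j\le n}L_f^ju\,d\mu\to\bar u\,\mu(Y)$.

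So $\int v\Psi\,d\nu=\bar u=0$ for all such $v$, and $\Psi$ is independent of $g$ on $Y\times K$. Almost every orbit enters $Y$, so the same holds on $X\times K$. ∎

## 3 Induced Gibbs–Markov maps

Let $\alpha_m$ be the set of $m$-cylinders of $G$, and put $J_m=\prod_{j<m}J\circ G^j$. For $a\in\alpha_m$, let $z_a$ be the preimage of $z$ in $a$ under $G^m$. We recall from [A, Chapter 4] that $G$ is ergodic and that
$$J_m(z_a)\ll\mu_Z(a),\qquad|J_m(z_a)-J_m(z_a')|\ll\mu_Z(a)d_\theta(z,z'). \tag{3.1}$$
Moreover there is $\theta_1<1$ such that, for scalar $u$,
$$\Big|R^mu-\int u\,d\mu_Z\Big|_\infty\ll\theta_1^m\|u\|_\theta. \tag{3.2}$$
We identify $Z$ with its completion $\alpha^{\mathbb N}$. Functions that are Lipschitz on each partition element extend uniquely to it.

Let $z,z'\in a\in\alpha$. By (ii), $d(f^lz,f^lz')^\eta\ll\theta_0^{s(z,z')}$ for $l<\varphi(a)$. For $l+j\le\varphi(a)$, bi-invariance gives
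$$d(h_j(f^lz),h_j(f^lz'))\ll j\,\theta_0^{s(z,z')}. \tag{3.3}$$
As in [MT18], we trade Hölder exponent for integrability. Since $\min\{2,|\kappa|x\}\le2|\kappa|x^\epsilon$,
$$\|\kappa(h_j(f^lz))-\kappa(h_j(f^lz'))\|\ll|\kappa|\,j^\epsilon d_\theta(z,z'). \tag{3.4}$$

Let $\Delta=\{(z,l):0\le l<\varphi(z)\}$ be the tower, with base $Z=Z\times\{0\}$ and measure $\mu_\Delta=\mu_Z\times\text{counting}$. The tower map $\hat f$ moves up one level and sends $(z,\varphi(z)-1)$ to $(Gz,0)$. The projection $\varpi(z,l)=f^lz$ is a semiconjugacy from $\hat f$ to $f$.

By (iii), $\hat Y=\varpi^{-1}Y$ is a union of sets $a\times\{l\}$, exactly $\rho(a)$ of which lie above $a$. So $\varpi_*\mu_\Delta$ is invariant, absolutely continuous and finite on $Y$. It is therefore a multiple of $\mu$, and we rescale $\mu$ so that $\mu=\varpi_*\mu_\Delta$.

For every $k\ge1$,
$$\mu_Z(\varphi>n)\le\mu_Z(\rho>k)+\mu(\tau>n/k).$$
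This proves (R) when $\rho$ is bounded. In general, taking $k$ to be a large multiple of $\log n$ shows that $\varphi^\epsilon\in L^2(\mu_Z)$.

Since $\varphi$ need not be a first return time, the next statement requires an argument.

**Proposition 3.1.** *If $f_h$ is ergodic, then so is $G_H(z,g)=(Gz,H(z)g)$.*

**Proof.** Let $A\subset Z\times K$ be $G_H$-invariant, of positive measure. The set
$$\{(z,l,h_l(z)g):(z,g)\in A,\ 0\le l<\varphi(z)\}$$
is invariant for the extension of $\hat f$. Restrict $\mu_\Delta\times dg$ to this set and project to $X\times K$. The result is an $f_h$-invariant measure $\nu_A\le\nu$. Since $f_h$ is conservative and ergodic, $\nu_A=c(A)\nu$. The set function $c$ is additive, and $c(Z\times K)=1$.

Let $\varrho=d\mu_Z/d\mu$. The level $l=0$ gives $\nu_A\ge1_A\varrho\,\nu$. By ergodicity of $G$, almost every fibre of $A$ has positive measure. Hence $c(A)\ge\operatorname{ess\,sup}\varrho>0$, and the invariant $\sigma$-algebra of $G_H$ is finite.

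Right translations by $K$ permute its atoms and act continuously on $L^1$. As $K$ is connected, they fix each atom. So each atom has the form $B\times K$ with $B$ invariant under $G$, and $B=Z$. ∎

## 4 Eigenfunctions and almost invariant vectors

Fix $a_0\in\alpha$. Let $\psi:Z\to a_0$ be the corresponding inverse branch of $G$, and $z_0$ its fixed point. Write $H_m=(H\circ G^{m-1})\cdots H$ and
$$U_m(z)=H_m(\psi^mz)H(z_0)^{-m}.$$
By (3.3) and bi-invariance,
$$d(U_{m+1}(z),U_m(z))=d(H(\psi^{m+1}z),H(z_0))\ll\theta_0^m,\qquad d(U_m(z),U_m(z'))\ll\theta_0^{s(z,z')}.$$
So $U_m$ converges at rate $\theta_0^m$ to a $d_{\theta_0}$-Lipschitz map $U:Z\to K$. Define
$$\tilde H=(U\circ G)^{-1}HU .$$

A *finite subsystem* $Z_\infty$ is the set of points whose itineraries use only a given finite set of symbols. We always include $a_0$ among them. Define
$$\Upsilon(\kappa,\omega)=\min_{u_0\in V_\kappa,\ |u_0|=1}\ \sup_{z\in Z_\infty}\big|e^{i\omega\varphi(z)}\kappa(\tilde H(z))u_0-u_0\big| .$$
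This quantity increases with $Z_\infty$.

The representations that are trivial on $K'$ are the characters $\kappa_k$, $k\in\mathbb Z^d$, of $K/K'$. They satisfy $|\kappa_k|\asymp|k|$ for $k\neq0$. Put $M_{k,\omega}u=e^{-i\omega\varphi}\kappa_k(H)^{-1}\,u\circ G$.

**Definition 4.1** ([MT18]). A finite subsystem $Z_\infty$ *carries approximate eigenfunctions* if, for each $\xi_0$, one can find $\xi,\zeta>\xi_0$, a constant $C$, and sequences $k_j\in\mathbb Z^d$, $\omega_j,\chi_j\in\mathbb R$, $u_j:Z\to S^1$ with $|k_j|\to\infty$ and $|u_j|_{\theta_0}\le C|k_j|$, such that
$$\sup_{Z_\infty}\big|M_{k_j,\omega_j}^{[\zeta\log|k_j|]}u_j-e^{i\chi_j}u_j\big|\le C|k_j|^{-\xi}.$$
The toral factor *has no approximate eigenfunctions* if some finite subsystem carries none.

Absence of approximate eigenfunctions persists when $Z_\infty$ is enlarged. The paper [MT18] allows a parameter larger than $\theta_0$, which can only make the hypothesis stronger.

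**Proposition 4.2.**

*(a) If $f_h$ is ergodic, there are $Z_\infty$ and $\xi$ such that $\Upsilon(\kappa,\omega)\gg|\kappa|^{-\xi}$ for all $\omega$ and all $\kappa$ that are nontrivial on $K'$.*

*(b) If the toral factor has no approximate eigenfunctions, the same holds for all nontrivial characters.*

*(c) Under (W), for each nontrivial character $\kappa$ there is $Z_\infty$ with $\inf_\omega\Upsilon(\kappa,\omega)>0$.*

**Proof.** (a) Let $\Gamma$ be the group generated by the values of $\tilde H$ on all finite subsystems. Their union is dense in $Z$, so the closure $K_0$ of $\Gamma$ contains $\tilde H(Z)$. The map $(z,g)\mapsto K_0U(z)^{-1}g$ is then $G_H$-invariant, and Proposition 3.1 gives $K_0=K$. Hence $[\Gamma,\Gamma]$ is dense in $K'$.

Let $\Sigma\subset[\Gamma,\Gamma]$ be the finite set given by Lemma A.1. Write each element of $\Sigma$ as a word in generators $\tilde H(z)^{\pm1}$, in which every generator has total exponent zero. Choose $Z_\infty$ to contain the finitely many points $z$ involved.

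The image of such a word under $\kappa$ is unchanged if each $\kappa(\tilde H(z))$ is multiplied by the scalar $e^{i\omega\varphi(z)}$. So a unit vector $u_0$ attaining the minimum in $\Upsilon$ satisfies $|\kappa(g)u_0-u_0|\ll\Upsilon(\kappa,\omega)$ for $g\in\Sigma$.

Since $K'$ is normal and acts nontrivially on the isotypic space $V_\kappa$, it fixes no nonzero vector. Thus $\int_{K'}\kappa(g)u_0\,dg=0$, and $|\kappa(g)u_0-u_0|\ge1$ for some $g\in K'$. By Lemma A.1, this $g$ is within $1/(2|\kappa|)$ of a word of length $O(|\kappa|^\xi)$ in $\Sigma$. Therefore $\frac12\ll|\kappa|^\xi\Upsilon(\kappa,\omega)$.

(b) Take $Z_\infty$ carrying no approximate eigenfunctions. If the claim fails, then for each $j\ge1$ there are $k_j'\ne0$ and $\omega_j'$ with $\Upsilon(\kappa_{k_j'},\omega_j')\le(j|k_j'|)^{-j-1}$. Put $k_j=jk_j'$ and $\omega_j=j\omega_j'$. Then $|k_j|\to\infty$ and $\Upsilon(\kappa_{k_j},\omega_j)\le|k_j|^{-j}$.

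The functions $u_j=\kappa_{k_j}(U)$ satisfy $|u_j|_{\theta_0}\ll|k_j|$. On $Z_\infty$ we have $|M^n_{k_j,\omega_j}u_j-u_j|\le n|k_j|^{-j}$ for every $n$. So they are approximate eigenfunctions, a contradiction.

(c) Suppose not. By compactness there is a single $\omega$ with $\Upsilon(\kappa,\omega)=0$ for every finite subsystem. Then $e^{i\omega\varphi}\kappa(\tilde H)\equiv1$ on $Z$.

The circle-valued cocycle $h'=e^{i\omega}\kappa(h)$ therefore induces the coboundary $\kappa(U\circ G)\kappa(U)^{-1}$. By Proposition 3.1, the circle extension $f_{h'}$ is not ergodic. Expanding a nonconstant bounded invariant function in a Fourier series gives $j\ne0$ and a bounded $u\not\equiv0$ with $(h')^j\,u\circ f=u$.

Then $\Psi(x,g)=u(x)\kappa(g)^j$ satisfies $\Psi\circ f_h=e^{-ij\omega}\Psi$. Since $K$ is connected, $\kappa^j$ is nonconstant. This contradicts (W). ∎

## 5 Estimates for induced twisted transfer operators

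### 5.1 Basic estimates

Put $\varphi_m=\sum_{j<m}\varphi\circ G^j$, and define
$$R^{(m)}_{\kappa,n}u=R^m(1_{\{\varphi_m=n\}}\kappa(H_m)u),\qquad R_{\kappa,n}=R^{(1)}_{\kappa,n}.$$
Then $R_\kappa(\omega)^m=\sum_nR^{(m)}_{\kappa,n}e^{in\omega}$, and $|R_\kappa(\omega)u|\le R|u|$ pointwise.

**Proposition 5.1.** *There is $C_0\ge1$ such that for all $\kappa$, $\omega$ and $m\ge0$:*

*(a) $|R_\kappa(\omega)^mu|_\theta\le C_0(|\kappa||u|_\infty+\theta^m|u|_\theta)$;*

*(b) $\sum_n\|R^{(m)}_{\kappa,n}\|_\theta\le C_0|\kappa|$;*

*(c) $\sum_nn^\epsilon\|R^{(m)}_{\kappa,n}\|_\theta\le C_0|\kappa|m$.*

*Under (M), also $\|R_{\kappa,n}\|_\theta\ll|\kappa|\sigma(n)/n$.*

**Proof.** The case $m=0$ is trivial. For $m\ge1$, put $\Theta_m=\sum_{j<m}\theta^{m-j}\varphi^\epsilon\circ G^j$. This function is constant on $m$-cylinders, is at least $\theta$, and is bounded in $L^2$ uniformly in $m$.

For $a\in\alpha_m$, let $u_a(z)=J_m(z_a)\kappa(H_m(z_a))u(z_a)$. Vary the three factors in turn. By (3.1) and (3.4),
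$$|u_a|_\infty\ll\mu_Z(a)|u|_\infty,\qquad|u_a|_\theta\ll\mu_Z(a)\big(|\kappa|\Theta_m(a)|u|_\infty+\theta^m|u|_\theta\big).$$
Summing over $a$ gives (a) and (b). Part (c) follows from $\int\varphi_m^\epsilon\Theta_m\,d\mu_Z\le m|\varphi^\epsilon|_2|\Theta_m|_2$. Under (M), $\Theta_1(a)$ can be replaced by a constant. ∎

### 5.2 A Dolgopyat-type estimate

**Lemma 5.2.** *For each finite subsystem there are $C,t>0$ with the following property. If $\delta>0$, $\|u\|_\theta=1$ and $\|u-R_\kappa(\omega)u\|_\theta\le\delta$, then $\Upsilon(\kappa,\omega)\le C|\kappa|\delta^t$.*

**Proof.** Let $c_0\in(0,1)$ be a lower bound for $J$ on the partition elements defining $Z_\infty$. Every $m$-cylinder meeting $Z_\infty$ has measure at least $c_0^m$. Put $t=\frac18\min\{1,\log\theta/\log c_0\}$. Since $\Upsilon\le2$, we may assume that $|\kappa|\delta^t$ is small.

*Step 1: normalisation.* Fix $m$ with $C_0\theta^m\le\frac12$. By Proposition 5.1(a,b),
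$$|u|_\theta\le C_0|\kappa||u|_\infty+\tfrac12+mC_0|\kappa|\delta .$$
As $|u|_\infty+|u|_\theta=1$, it follows that $|u|_\infty\gg|\kappa|^{-1}$. After rescaling $u$,
$$|u|_\infty=1,\qquad|u|_\theta\ll|\kappa|,\qquad|u-R_\kappa(\omega)u|_\infty\ll|\kappa|\delta .$$

*Step 2: estimates in mean.* By (3.2), for every $m$,
$$|u|\le R^m|u|+O(m|\kappa|\delta)\le\int|u|\,d\mu_Z+O(|\kappa|(\theta_1^m+m\delta)).$$
Take the supremum, with $m$ a large multiple of $\log(1/\delta)$. This gives $\int(1-|u|)\,d\mu_Z\ll|\kappa|\delta^{1/2}$.

Next put $D=u\circ G-e^{i\omega\varphi}\kappa(H)u$. By duality,
$$\int|D|^2\,d\mu_Z=2\operatorname{Re}\int\langle u-R_\kappa(\omega)u,u\rangle\,d\mu_Z\ll|\kappa|\delta .$$

*Step 3: pointwise estimates.* The nonnegative function $1-|u|+|D|$ has integral $O(|\kappa|\delta^{1/2})$. It has Lipschitz constant $O(|\kappa|)$ on the partition elements defining $Z_\infty$. Averaging over an $m$-cylinder bounds it on $Z_\infty$ by $O(|\kappa|(c_0^{-m}\delta^{1/2}+\theta^m))$. Choosing $m\ge1$ with $c_0^m\asymp\delta^{1/4}$, we obtain
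$$1-|u|+|D|\ll|\kappa|\delta^{2t}\quad\text{on }Z_\infty. \tag{5.1}$$
In particular, $u_0=u(z_0)$ has norm at least $\frac12$.

*Step 4: holonomy.* Let $z\in Z_\infty$. Iterate (5.1) along the orbit from $\psi^mz$ to $z$, and also at $z_0$:
$$u(z)=e^{im\omega\varphi(a_0)}\kappa(H_m(\psi^mz))u(\psi^mz)+O(m|\kappa|\delta^{2t}),$$
$$e^{im\omega\varphi(a_0)}u_0=\kappa(H(z_0))^{-m}u_0+O(m|\kappa|\delta^{2t}).$$
Both $|u(\psi^mz)-u_0|$ and $\|\kappa(U_m(z))-\kappa(U(z))\|$ are $O(|\kappa|\theta^m)$. Taking $m$ to be a large multiple of $\log(1/\delta)$ gives
$$u(z)=\kappa(U(z))u_0+O(|\kappa|\delta^t).$$
Substitute this, at $z$ and at $Gz$, into the bound (5.1) for $D(z)$. The result is $|u_0-e^{i\omega\varphi(z)}\kappa(\tilde H(z))u_0|\ll|\kappa|\delta^t$. ∎

**Proof of Theorem 2.1.** Under (iv), Proposition 4.2(a,b) and Lemma 5.2 give
$$\|(I-R_\kappa(\omega))u\|_\theta\gg|\kappa|^{-\xi}\|u\|_\theta$$
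for all $\kappa\ne0$, $\omega$ and $u$. By Proposition 5.1(b), $R_\kappa(\omega)$ has spectral radius at most $1$. If $1$ were in its spectrum, it would be a boundary point of the spectrum, hence an approximate eigenvalue. The lower bound excludes this, so the inverse exists and has norm $O(|\kappa|^\xi)$.

Condition (W) implies that $f_h$ is ergodic. The same argument with Proposition 4.2(a,c) then gives $\Lambda_\kappa<\infty$. ∎

## 6 Renewal operators

Let $\Lambda=\Lambda_\kappa<\infty$. We omit $\kappa$ from the subscripts of operator sequences, but constants remain independent of $\kappa$. Define
$$T_n=\sum_{m=0}^nR_n^{(m)},\qquad\mathbf R(\zeta)=\sum_{n\ge1}R_n\zeta^n,\qquad\mathbf T(\zeta)=\sum_{n\ge0}T_n\zeta^n .$$
As formal power series, $\mathbf T=\sum_{m\ge0}\mathbf R^m=(I-\mathbf R)^{-1}$.

**Lemma 6.1 (Truncation).** *Let $M=\lceil4C_0\Lambda^2\rceil$. For each integer $q\ge1$ there are numbers $\gamma_m\in[0,1]$, $0\le m<qM$, such that for all $n\ge0$,*
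$$\Big\|T_n-\sum_{m<qM}\gamma_mR^{(m)}_n\Big\|_\theta\le C_0|\kappa|(n+1)^2\,2^{-q}.$$

**Proof.** Let $P(x)=M^{-1}(1+x+\dots+x^{M-1})$. By Proposition 5.1(b),
$$\|P(R_\kappa(\omega))\|_\theta=M^{-1}\big\|(I-R_\kappa(\omega))^{-1}(I-R_\kappa(\omega)^M)\big\|_\theta\le\tfrac12 .$$
The coefficients of $P(\mathbf R)^q$ are the Fourier coefficients of $\omega\mapsto P(R_\kappa(\omega))^q$. So each has norm at most $2^{-q}$.

The polynomial $P^q$ is the generating function of a probability distribution on $\{0,\dots,q(M-1)\}$. Let $\gamma_m$ be the mass that it gives to $(m,\infty)$. Then $\sum_m\gamma_mx^m=(1-P(x)^q)/(1-x)$, and substituting $x=\mathbf R$ gives
$$\mathbf T=\sum_{m<qM}\gamma_m\mathbf R^m+P(\mathbf R)^q\,\mathbf T .$$
Compare coefficients of $\zeta^n$, using the bound $\|T_j\|_\theta\le C_0|\kappa|(j+1)$ from Proposition 5.1(b). ∎

**Corollary 6.2.** $\sum_{n\ge0}\|T_n\|_\theta\ll\Lambda^5$.

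**Proof.** For $2^j\le n<2^{j+1}$, apply Lemma 6.1 with $q=4(j+1)$. By Proposition 5.1(c), these $n$ contribute $O(|\kappa|(qM)^22^{-j\epsilon}+|\kappa|2^{-j})$. Now sum over $j$. ∎

Corollary 6.2 is a Wiener lemma with polynomial control of the norm; see [GK] for general results on norm-controlled inversion. To pass to pointwise bounds we differentiate the generating function, a classical device in renewal theory (compare [CNW, S, G04]).

**Lemma 6.3.** *Under (M), there is $\xi$ such that $\|T_n\|_\theta\ll\Lambda^\xi\sigma(n)/n$ for all $n\geq1$. Moreover,*
$$\Big\|T_n-\sum_{\substack{i+j+l=n\\ j\ge n/3}}\frac jn\,T_iR_jT_l\Big\|_\theta\ll\Lambda^\xi n^{-1-\epsilon}\sigma(n). \tag{6.1}$$

**Proof.** The identity $\mathbf T'=\mathbf T\mathbf R'\mathbf T$ reads $T_n=\sum_{i+j+l=n}\frac jnT_iR_jT_l$. Put $y_n=n\|T_n\|_\theta/\sigma(n)$.

By Corollary 6.2 and Proposition 5.1, the terms with $j\ge n/3$ contribute $O(\Lambda^{11}\sigma(n)/n)$. In every other term, $i$ or $l$ lies in $[n/3,n)$. Using $j/n\le(j/n)^\epsilon$ and Proposition 5.1(c), these terms contribute
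$$O\Big(\Lambda^6n^{-1-\epsilon}\sigma(n)\max_{1\le i<n}y_i\Big). \tag{6.2}$$
Hence $y_n\le C\Lambda^{11}+C\Lambda^6n^{-\epsilon}\max_{i<n}y_i$.

Let $n_0=(2C\Lambda^6)^{1/\epsilon}$. For $n\le n_0$, Corollary 6.2 gives $y_n\ll\Lambda^5n_0^{\beta+2}$. For $n>n_0$, induction gives $y_n\le\max\{2C\Lambda^{11},\max_{i\le n_0}y_i\}$. This proves the first claim, and (6.2) then gives (6.1). ∎

## 7 Proof of Theorem 2.2

Let $L$ be the transfer operator of $(\hat f,\mu_\Delta)$, and put $L_\kappa u=L(\kappa(h\circ\varpi)u)$. Let $v:Y\to V_\kappa$ with $\|v\|_{C^\eta}\le1$, and put $\hat v=v\circ\varpi$. By invariance of Haar measure,
$$S_{v,w}(n)=\int_\Delta\int_K(L_\kappa^n\hat v)(x)(g)\,w(\varpi x,g)\,dg\,d\mu_\Delta(x). \tag{7.1}$$
So $|S_{v,w}(n)|\le|L_\kappa^n\hat v|_1$ whenever $|w|_\infty\le1$. If moreover $w$ is supported in $Y\times K$, then $|S_{v,w}(n)|\le\mathcal E(n)$, where
$$\mathcal E(n)=|1_{\hat Y}L_\kappa^n\hat v|_1+|1_ZL_\kappa^n\hat v|_\infty .$$
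Clearly $\mathcal E(n)\ll1$.

**Lemma 7.1.** *There is $C$ such that for all $n\ge2$,*
$$\mathcal E(n)\ll\sum_{1\le m\le C\Lambda^2\log^2n}\mu(\tau_m=n)+\Lambda^2n^{-(\beta+3)}.$$

**Proof.** Let $N_n(x)=\#\{0\le j\le n:\hat f^jx\in Z\}$. Following Gouëzel [G05], we split orbits at their first and last visits to $Z$.

Let $B_j$ be $L_\kappa^j$ applied to the restriction of $\hat v$ to the points that first visit $Z$ at time $j$. Thus $B_0=\hat v|_Z$, and for $j\ge1$,
$$B_j(z)=\sum_{a\in\alpha:\ \varphi(a)>j}J(z_a)\,\kappa\big(h_j(f^{\varphi(a)-j}z_a)\big)\,\hat v(z_a,\varphi(a)-j).$$
Each set $a\times\{l\}$ is contained in $\hat Y$ or disjoint from it, so $\hat v$ is uniformly Lipschitz on these sets. By (3.1) and (3.4), $\|B_j\|_\theta\ll|\kappa|(j+1)$.

For $u$ supported on $Z$, put $A_iu=L_\kappa^i(1_{\{\varphi>i\}}u)$. Then $|A_iu|_\infty\le|u|_\infty$, and for $m\ge0$,
$$L_\kappa^n(1_{\{N_n=m+1\}}\hat v)=\sum_{i+l+j=n}A_iR^{(m)}_lB_j .$$
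Sum over $m$ and apply Lemma 6.1 to each $T_l$, with $q=\lceil(\beta+8)\log_2n\rceil$. There are at most $(n+1)^2$ triples $(i,l,j)$, so
$$\big|L_\kappa^n\hat v-L_\kappa^n(\chi\hat v)\big|_\infty\ll|\kappa|^2n^52^{-q}\le\Lambda^2n^{-(\beta+3)},$$
where
$$0\le\chi=1_{\{N_n=0\}}+\sum_{m<qM}\gamma_m1_{\{N_n=m+1\}}\le1_{\{N_n\le qM\}} .$$

Put $\Omega=\hat Y\cap\hat f^{-n}\hat Y\cap\{N_n\le qM\}$. On $\hat Y$ we have $|L_\kappa^n(\chi\hat v)|\le L^n1_\Omega$, and the right side has integral $\mu_\Delta(\Omega)$.

The set $\Omega\cap\hat f^{-n}Z$ is a disjoint union of sets $a\times\{l\}$, with $a$ a cylinder, that $\hat f^n$ maps bijectively onto $Z$. So (3.1) gives $L^n1_\Omega\ll\mu_\Delta(\Omega)$ on $Z$. Since $\mu_\Delta(\hat Y)<\infty$, we conclude that
$$\mathcal E(n)\ll\mu_\Delta(\Omega)+\Lambda^2n^{-(\beta+3)}.$$

It remains to estimate $\mu_\Delta(\Omega)$. Let $k=\lceil C'\log n\rceil$. The points whose orbit meets $\{(z,l)\in\hat Y:\rho(z)>k\}$ by time $n$ have measure at most $(n+1)\int_{\{\rho>k\}}\rho\,d\mu_Z$. This is $O(n^{-(\beta+3)})$ if $C'$ is large.

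Any other $x\in\Omega$ makes at most $qM+1$ passages through columns by time $n$, and visits $\hat Y$ at most $k$ times in each. Hence $\tau_m(\varpi x)=n$ for some $m\le(qM+1)k\ll\Lambda^2\log^2n$. Since $\varpi_*\mu_\Delta=\mu$, the lemma follows. ∎

**Proof of Theorem 2.2.** (a) Let $N\ge2$ and $m_N=C\Lambda^2\log^2(2N)$. Since $F$ preserves $\mu|_Y$, (1.4) gives
$$\sum_{N\le n<2N}\ \sum_{m\le m_N}\mu(\tau_m=n)\le\sum_{m\le m_N}m\,\mu(\tau\ge N/m)\ll m_N^{\beta+3}\sigma(N).$$
Summing Lemma 7.1 over dyadic blocks,
$$\sum_{j\ge n}\mathcal E(j)\ll(\Lambda\log n)^{2\beta+6}\sigma(n). \tag{7.2}$$

(b) Split orbits at their last visit to $Z$:
$$L_\kappa^n\hat v=L_\kappa^n(1_{\{N_n=0\}}\hat v)+\sum_{j=0}^nA_{n-j}(1_ZL_\kappa^j\hat v).$$
Points with $N_n=0$ lie in columns of height greater than $n$. Therefore
$$|L_\kappa^n\hat v|_1\le\int_{\{\varphi>n\}}\rho\,d\mu_Z+\sum_{j=0}^n\mathcal E(j)\mu_Z(\varphi>n-j).$$
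The left side is nonincreasing in $n$. Average over $2N<n\le3N$, treating $j\le N$ and $j>N$ separately. By (R),
$$|L_\kappa^{3N}\hat v|_1\ll\sigma(N)\Big(1+\sum_{j\le N}\mathcal E(j)\Big)+\Big(\frac1N\sum_{i=0}^{2N}\mu_Z(\varphi>i)\Big)\sum_{j>N}\mathcal E(j).$$
The average over $i$ is $O(N^{-\epsilon})$, which absorbs the logarithm in (7.2). So $|L_\kappa^{3N}\hat v|_1\ll\Lambda^{2\beta+6}\sigma(N)$. Monotonicity extends the bound to all $n$.

(c) Lemma 7.1 and (L) give $\mathcal E(n)\ll(\Lambda\log n)^{2r+2}\sigma(n)/n$.

(d) Here $\hat Y=Z$ and $1_ZL_\kappa^n\hat v=T_nv$. Apply Lemma 6.3. ∎

## 8 Proof of Theorem 1.6

For this map we can take $Z=Y$ and $G=F$. We use two standard facts (see [LSV, G04]): the invariant density $\varrho$ is positive and Lipschitz on $Y$, and $x_n\sim\text{const}\cdot n^{-\beta}$. It follows that $x_n-x_{n+1}=2^\gamma x_{n+1}^{1+\gamma}\sim\text{const}\cdot n^{-(\beta+1)}$.

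The preimage of $z\in Y$ in $\{\tau=n\}$ is $z_n=\frac12(1+\phi^{n-1}z)$. We have
$$J(z_n)=\frac{\varrho(z_n)}{2\varrho(z)}(\phi^{n-1})'(z),\qquad H(z_n)=h(\phi z)\cdots h(\phi^{n-1}z)\,h(z_n).$$

**Asymptotics of $R_n$.** The oscillation of $\log f'$ on $\phi^jY=[x_{j+1},x_j]$ is $O(j^{-2})$. So $(\phi^n)'/(\phi^n)'(1)$ converges uniformly on $Y$ to a positive function. Since $\int_Y(\phi^n)'=x_n-x_{n+1}$, the same is true of $n^{\beta+1}(\phi^n)'$. Hence $n^{\beta+1}J(z_n)\to J_\infty(z)>0$ uniformly.

We also obtain $d(h(\phi^jz),h(\phi^jz'))\ll j^{-(\beta+1)\eta}|z-z'|^\eta$, which is summable in $j$. This proves (M). It also shows that $h(\phi z)\cdots h(\phi^{n-1}z)g_n^{-1}$ converges uniformly to a $C^\eta$ map $W:Y\to K$.

For $g\in K$ and $u\in C^\eta(Y,V_\kappa)$, define
$$Q(g)u=J_\infty\,\kappa\big(W\,g\,h(\tfrac12)\big)\,u(\tfrac12).$$
By (3.1), $J_\infty$ is $d_\theta$-Lipschitz, so $\|Q(g)u\|_\theta\ll|\kappa||u|_\infty$.

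For fixed $i$ we have $d(g_{n-i},g_nh(0)^{-i})\to0$. Since $z_n\to\frac12$ uniformly,
$$\big|n^{\beta+1}R_{n-i}u-Q(g_nh(0)^{-i})u\big|_\infty\to0. \tag{8.1}$$

**The leading term.** Each $R_n$, and hence each $T_n$, preserves $C^\eta(Y,V_\kappa)$ and is bounded on $L^\infty$. Write $(u,w)=\int_{Y\times K}u\,w\,d\nu$. Then $S_{v_\kappa,w}(n)=(T_{\kappa,n}v_\kappa,w)$ by (7.1). Define
$$\Phi_{v,w}(g)=\sum_{\kappa\ne0}\ \sum_{i,l\ge0}\big(T_{\kappa,i}\,Q(g\,h(0)^{-i-l})\,T_{\kappa,l}v_\kappa,\ w\big).$$
By Corollary 6.2, Theorem 2.1 and (2.1), this series converges absolutely and uniformly in $g$ when $p$ is large. So $\Phi_{v,w}$ is continuous.

Fix $\kappa$ and multiply (6.1) by $n^{\beta+1}$. The term indexed by $(i,l)$ is $O(\|T_i\|_\theta\|T_l\|_\theta)$, uniformly in $n$. By (8.1) and dominated convergence,
$$n^{\beta+1}S_{v_\kappa,w}(n)-\Phi_{v_\kappa,w}(g_n)\to0 .$$
By Theorem 2.2(d) and (2.1), dominated convergence also applies to the sum over $\kappa$. This proves the asymptotic formula.

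**Optimality.** Fix any $\kappa\ne0$. Suppose that $(T_nv,w)=o(n^{-(\beta+1)})$ for all $v\in C^\eta(Y,V_\kappa)$ and all $w\in L^\infty(Y\times K)$.

Put $D_0=I$ and $D_i=-R_i$ for $i\geq1$. From $\mathbf R'=(I-\mathbf R)\mathbf T'(I-\mathbf R)$ we get
$$R_n=\sum_{i+j+l=n}\frac jn\,D_iT_jD_l .$$
Since $\sum_j\|T_j\|_\theta<\infty$, the terms with $j<n/3$ have total norm
$$\ll n^{-(\beta+1)}\sum_{j<n/3}\frac jn\|T_j\|_\theta=o(n^{-(\beta+1)}).$$
Each remaining term has norm $O(n^{-(\beta+1)}\|D_i\|_\theta\|D_l\|_\theta)$.

Let $u_0\in V_\kappa$ be a unit vector, viewed as a constant function. Then $D_lu_0\in C^\eta(Y,V_\kappa)$, and $(R_iu,w)=(u,1_{\{\tau=i\}}\,w\circ f_h^i)$ for all $u$. So our supposition gives $(D_iT_{n-i-l}D_lu_0,w)=o(n^{-(\beta+1)})$ for fixed $i,l$. By dominated convergence, $(R_nu_0,w)=o(n^{-(\beta+1)})$ for every $w$.

Now let $g$ be a limit point of $(g_n)$, and let $w$ be the complex conjugate of $Q(g)u_0$. By (8.1), along a subsequence,
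$$n^{\beta+1}(R_nu_0,w)\to\int_YJ_\infty^2\,d\mu>0 .$$
This contradiction completes the proof. ∎

## Appendix A Words in dense subgroups

The following is a weak form of the Solovay–Kitaev theorem [DN]; see also the appendix of [D]. We include the short commutator argument.

**Lemma A.1.** *Let $\Gamma'$ be a dense subgroup of a compact connected semisimple Lie group $K'$. There are a finite symmetric set $\Sigma\subset\Gamma'$ and $\xi>0$ such that, for all $\delta\in(0,1]$, the words of length $O(\delta^{-\xi})$ in $\Sigma$ are $\delta$-dense in $K'$.*

**Proof.** Let $X_1,\dots,X_k$ be a basis of the Lie algebra, and put $s_i=\exp(tX_i)$ with $t>0$ small. Then $\sum_i\|\operatorname{Ad}s_i-I\|<\frac12$. The maps $\operatorname{Ad}s_i$ have no common nonzero fixed vector, because the Lie algebra has trivial centre. Both properties are open, so after a perturbation we may assume $s_i\in\Gamma'$.

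Define $\Psi(y_1,\dots,y_k)=\prod_is_iy_is_i^{-1}y_i^{-1}$. Its derivative at the identity is $(Y_i)\mapsto\sum_i(\operatorname{Ad}s_i-I)Y_i$. This is onto, since a vector orthogonal to its range is fixed by every $\operatorname{Ad}s_i$. So the image of $\Psi$ contains a closed ball of some radius $\delta_0>0$ about the identity.

By bi-invariance, the derivative of $y\mapsto sys^{-1}y^{-1}$ has norm $\|\operatorname{Ad}s-I\|$ at every point. Hence $d(\Psi(y),\Psi(y'))\le\frac12\max_id(y_i,y_i')$.

Choose $\Sigma\subset\Gamma'$ finite, symmetric, $\delta_0$-dense and containing the $s_i$. Suppose that the words of length at most $N$ are $\delta$-dense, where $\delta\le\delta_0$. Given $g\in K'$, choose such a word $w$ within $\delta$ of $g$, and write $gw^{-1}=\Psi(y)$. Choose such words $w_i$ within $\delta$ of $y_i$. Then $\Psi(w_1,\dots,w_k)w$ has length at most $(4k+1)N$ and is within $\delta/2$ of $g$. Iterating proves the lemma with $\xi=\log_2(4k+1)$. ∎

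## Appendix B Verification of condition (L)

**Proposition B.1.** *Condition (L) holds with $r=\beta+3$ in each of the following cases:*

*(a) $G=F$ and $\mu(\tau=n)=O(\sigma(n)/n)$;*

*(b) $f$ is any of the maps in Example 1.5.*

**Proof.** For an $m$-cylinder $a$ of $F$, let $\|a\|$ be the supremum over $a$ of the inverse Jacobian of $F^m$. We use $\mu$ as reference measure in case (a). In case (b) we use Lebesgue measure, with respect to which $\mu$ has bounded density on $Y$ [Z]. Then $\mu(a)\ll\|a\|$, and $\|\cdot\|$ is submultiplicative under concatenation.

Let $\Xi_m$ be the sum of $\|a\|$ over all $m$-cylinders, with $\Xi_0=1$. We claim that
$$\sup_m\Xi_m<\infty,\qquad\sum_{a\text{ a 1-cylinder},\ \tau(a)=n}\|a\|\ll\sigma(n)/n. \tag{B.1}$$

Assume (B.1). A cylinder on which $\tau_m=n$ has a symbol with $\tau\ge n/m$, at some position $j<m$. Once the other symbols are fixed, the value of $\tau$ on this symbol is determined. By (1.4),
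$$\mu(\tau_m=n)\ll\sum_{j<m}\Xi_j\,\Xi_{m-j-1}\,\frac{\sigma(n/m)}{n/m}\ll m^{\beta+3}\frac{\sigma(n)}n .$$

In case (a), (B.1) follows from (3.1). In case (b), $|F'|\ge2$, the iterates of $F$ have uniformly bounded distortion, and each iterate has finitely many branch images [Z]. The set $\{\tau=n\}$ is a single branch, of length $O(n^{-(\beta+1)})$. This gives the second part of (B.1). It also shows that $\|a\|\ll|a|$ for cylinders of length one or two, so $\Xi_1,\Xi_2<\infty$.

For the first part we argue as in Rychlik [R]. Let $a$ be an $m$-cylinder. Among the 2-cylinders $a'$ that meet the interval $F^ma$, all but at most two are contained in it, and each has $\|a'\|\le\frac14$. By bounded distortion,
$$\sum_{a'}\|aa'\|\le\|a\|\big(\tfrac12+C|F^ma|\big)\le\tfrac12\|a\|+C'|a| .$$
Hence $\Xi_{m+2}\le\frac12\Xi_m+C'$, and $\Xi_m$ is bounded. ∎
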